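\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ox}{\otimes}
\newcommand{\fn}{\mathfrak n}

\title{Balanced duals and functoriality of the $L^2$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, Douglas, and Henriques proved that the Haagerup $L^2$-space and Connes fusion are functorial for finite homomorphisms between von Neumann algebras with finite-dimensional centers. We give a short construction of the same two functors. The duality maps are normalized by Sakai's Radon--Nikodym theorem, and the maps between fusions come from a matrix inequality. With one further lemma, the argument applies to arbitrary centers and confirms a conjecture of those authors.
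\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Haagerup $L^2$-space of a von Neumann algebra \cite{Haagerup} is the unit for Connes fusion \cite{Connes, Sauvageot}. It is spanned by the square roots $\sqrt\phi$ of positive normal functionals. Functionals pull back along a homomorphism $f:A\to B$, so to push their square roots forward one needs a positive map $B\to A$. To obtain a functor, one must choose these maps compatibly with composition.

Call $f$ \emph{finite} if the bimodule ${}_AL^2B_B$ has a dual. A suitably normalized dual provides a canonical positive map $E_f:B\to A$, which for subfactors is a multiple of the minimal conditional expectation. Our purpose is to give a simpler proof of the two main theorems of Bartels, Douglas, and Henriques \cite[Theorems 6.7 and 6.23]{BDH}.

\begin{theorem*}
The assignments
\[
A\mapsto L^2A,\qquad f\mapsto\big(\sqrt\phi\mapsto\sqrt{\phi\circ E_f}\,\big)
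\]
define a functor from von Neumann algebras with finite-dimensional center and finite homomorphisms to Hilbert spaces and bounded linear maps.
\end{theorem*}

For the second theorem, consider triples $(H,A,K)$ in which $A$ has finite-dimensional center, $H$ is a right $A$-module, and $K$ is a left $A$-module. A morphism $(H,A,K)\to(H',B,K')$ consists of a finite homomorphism $f:A\to B$ and bounded $A$-linear maps $h:H\to H'$ and $k:K\to K'$.

\begin{theorem*}
The assignment
\[
(H,A,K)\mapsto H\boxtimes_AK
\]
extends to a functor from this category to Hilbert spaces and bounded linear maps.
\end{theorem*}

The proof rests on two observations. First, the duals of a bimodule are classified up to unitary isomorphism by a positive invertible operator $t$. If the normalization condition is imposed on the dual, rather than on the bimodule itself, it reads
\[
\psi(y)=\phi(tyt)
\]
for two fixed positive functionals $\phi$ and $\psi$. This is the equation solved by Sakai's Radon--Nikodym theorem \cite{Sakai}. Second, the map $H\boxtimes_BK\leftarrow H\boxtimes_AK$ needed for the second theorem is given by
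\[
(\theta\circ L^2(f))\ox\eta\mapsto\theta\ox\eta,\qquad \theta\in\hom(L^2B_B,H_B),\ \eta\in K.
\]
This formula is visibly compatible with composition, and its boundedness is the Pimsner--Popa inequality for matrices.

Neither observation requires the endomorphism algebras to be finite-dimensional. As a result, a short supplement proves \cite[Conjecture 6.17]{BDH}, together with its analogue for fusion:

\begin{theorem*}
Both functors extend to arbitrary von Neumann algebras and finite homomorphisms.
\end{theorem*}

\subsection*{Outlook}
The proof in \cite{BDH} reduces to factors, decomposes bimodules into irreducibles, and shows that the normalized functionals are traces; the trace property then gives uniqueness of the normalized dual. It bounds $L^2(f)$ by analytic continuation of Connes cocycles. For fusion, it identifies the dual of ${}_AL^2B_B$ with ${}_BL^2B_A$, and uses the modular algebra to prove that identification unitary. None of these steps occurs here. Beyond the basic properties of standard forms, Connes fusion, and adjunctions, our only input is Sakai's theorem. We use no result of \cite{BDH} and no index theory.

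Normalized duals go back to Longo and Roberts \cite{LR}. The later treatments of finite-dimensional centers by Giorgetti and Longo \cite{GL} and by Penneys \cite{Penneys} build them from factorial or simple summands. Zito \cite{Zito} studied them over arbitrary centers using bundles of $C^*$-algebras, and obtained existence criteria and stability under products; that work is the closest predecessor of section~\ref{sec:centers}. See also \cite{Giorgetti} for the relation between duals and conditional expectations over arbitrary centers. Several of our lemmas are classical, and are credited where they appear. We have not seen Sakai's theorem used for this purpose, and we know of no earlier proof of the conjecture.

\subsection*{Outline}
Section~\ref{sec:prelim} states the facts that we quote. Section~\ref{sec:duals} constructs the normalized duals, which we call balanced, and section~\ref{sec:functors} proves the first two theorems. Section~\ref{sec:centers}, which is not needed for those theorems, removes the hypothesis on the centers.

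\section{Preliminaries}\label{sec:prelim}

Homomorphisms of von Neumann algebras are normal unital $*$-homomorphisms, not necessarily injective. Modules are Hilbert spaces with normal unital actions, and module maps are bounded. We make no separability assumptions.

\subsection*{The standard form}
We use the following facts from \cite{Haagerup} and \cite[Chapters VI, VII, IX]{Takesaki}. The bimodule $L^2A$ carries an antiunitary involution $J$, with $\xi a=Ja^*J\xi$, and a cone $L^2_+A$ that spans it. The two actions are each other's commutants, so $\End(L^2A_A)=A$ and $\End({}_AL^2A_A)=Z(A)$. Each positive normal functional $\phi$ is the vector functional of exactly one vector $\sqrt\phi\in L^2_+A$.

Every $A$ has a faithful normal semifinite weight $\omega$, and any such weight identifies $L^2A$ with its GNS space. Write $\fn=\{a\mid\omega(a^*a)<\infty\}$, and let $\Lambda:\fn\to L^2A$ be the GNS map. The closure $T$ of the operator $\Lambda(a)\mapsto\Lambda(a^*)$, $a\in\fn\cap\fn^*$, has polar decomposition $J\Delta^{1/2}$ with $\Delta$ injective, and
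\begin{equation}\label{eq:cone}
L^2_+A=\overline{\{aJ\Lambda(a)\mid a\in\fn\cap\fn^*\}}.
\end{equation}

\subsection*{Connes fusion}
The fusion $H\boxtimes_AK$ is the Hausdorff completion of $\hom(L^2A_A,H_A)\ox K$ for the inner product
\[
\langle\theta_1\ox\eta_1,\theta_2\ox\eta_2\rangle=\langle(\theta_2^*\theta_1)\eta_1,\eta_2\rangle.
\]
Module maps $h$ and $k$ induce a bounded map $h\ox k:\theta\ox\eta\mapsto h\theta\ox k\eta$. This operation respects composition and adjoints, satisfies $\|h\ox k\|\le\|h\|\|k\|$, and is normal in each variable. Fusion is associative with unit $L^2A$, up to coherent natural unitaries that we suppress \cite{Sauvageot, Landsman}, \cite[section IX.3]{Takesaki}.

The ranges of the maps in $\hom(L^2A_A,H_A)$ are total in $H$, that is, they span a dense subspace. The same holds for left modules.

\begin{lemma}\label{lem:total}
If the ranges of a family of maps $\theta\in\hom(L^2A_A,H_A)$ are total in $H$, then the vectors $\theta\ox\eta$, $\eta\in K$, are total in $H\boxtimes_AK$.
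\end{lemma}

\begin{proof}
For $\sigma\in\hom({}_AL^2A,{}_AK)$, the bounded map $1\ox\sigma:H\to H\boxtimes_AK$ sends $\theta(\xi)$ to $\theta\ox\sigma(\xi)$. Its range therefore lies in the closed span of the given vectors. As $\sigma$ varies, these ranges are total.
\end{proof}

\subsection*{Sakai's theorem}
Sakai \cite{Sakai} proved that if $\psi\le\phi$ are positive normal functionals on a von Neumann algebra $M$, then $\psi=\phi(t\,\cdot\,t)$ for some $t\in M$ with $0\le t\le1$. We use the two-sided version.

\begin{lemma}\label{lem:Sakai}
Let $\phi$ and $\psi$ be faithful positive normal functionals on $M$ such that $c^{-2}\phi\le\psi\le c^2\phi$. Then $\psi=\phi(t\,\cdot\,t)$ for some $t\in M$ with $c^{-1}\le t\le c$.
\end{lemma}

\begin{proof}
Sakai's theorem gives such a $t$ with $0\le t\le c$. If $p$ is its spectral projection for $[0,\epsilon]$, with $\epsilon<c^{-1}$, then $c^{-2}\phi(p)\le\phi(tpt)\le\epsilon^2\phi(p)$, so $p=0$.
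\end{proof}

\section{Balanced duals}\label{sec:duals}

\subsection*{Duals}
Let $A$ and $B$ be arbitrary von Neumann algebras. A \emph{dual} of a bimodule ${}_AX_B$ is a bimodule ${}_BY_A$ with bimodule maps
\[
R:L^2A\to X\boxtimes_BY,\qquad S:L^2B\to Y\boxtimes_AX
\]
such that
\begin{equation}\label{eq:zigzag}
(1\ox S^*)(R\ox1)=1_X,\qquad (S^*\ox1)(1\ox R)=1_Y.
\end{equation}
No normalization is assumed. Taking adjoints shows that $(X,S,R)$ is then a dual of $Y$.

Put $M:=\End({}_BY_A)$. The centers of $A$ and $B$ act on $Y$ by central elements of $M$. Define positive normal maps $\ell_A:M\to Z(A)$ and $\ell_B:M\to Z(B)$ by
\[
\ell_A(y):=R^*(1\ox y)R,\qquad \ell_B(y):=S^*(y\ox1)S.
\]
They are linear over $Z(A)$ and $Z(B)$, respectively. For $x\in\End(X_B)$, put
\[
E(x):=R^*(x\ox1)R\ \in\ \End(L^2A_A)=A.
\]
Finally, let $\kappa:=\max(1,\|R\|^2,\|S\|^2)$. The next lemma is the familiar derivation of the Pimsner--Popa inequality \cite{PP} from duality; compare \cite{LR, Zito, BDH}.

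\begin{lemma}\label{lem:PP}
For $x_1,\dots,x_n\in\End(X_B)$, we have
\begin{equation}\label{eq:PP}
[x_i^*x_j]\le\kappa\,[E(x_i^*x_j)]
\end{equation}
as operators on $X^{\oplus n}$. For $y\in M_+$, we have
\begin{equation}\label{eq:PPY}
y\le\kappa\,\ell_A(y)\quad\text{and}\quad y\le\kappa\,\ell_B(y)
\end{equation}
as operators on $Y$.
\end{lemma}

\begin{proof}
Let $u_i:=\big((x_i\ox1)R\big)\ox1_X$. Then $(1\ox S^*)u_i=x_i$ by \eqref{eq:zigzag}, and $u_i^*u_j$ is the action of $E(x_i^*x_j)$ on $X$. The estimate $\|\sum x_i\xi_i\|\le\|S\|\,\|\sum u_i\xi_i\|$ is thus \eqref{eq:PP}. Exchanging $X$ and $Y$ and taking $n=1$ gives the second inequality in \eqref{eq:PPY}. For the first, note that $u:=1_Y\ox\big((1\ox y^{1/2})R\big)$ satisfies $(S^*\ox1)u=y^{1/2}$ and $u^*u=\ell_A(y)$.
\end{proof}

Every invertible bimodule map $w:Y\to Y'$ yields another dual of $X$, with
\[
R'=(1\ox w)R,\qquad S'^*=S^*(w^{-1}\ox1).
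\]
Conversely, by the uniqueness of adjoints \cite{MacLane}, every dual $(Y',R',S')$ arises in this way, from $w=(S^*\ox1)(1\ox R')$. Substituting in the definitions, and writing $t:=w^*w\in M$, we find
\begin{equation}\label{eq:change}
\ell'_A(wyw^*)=\ell_A(tyt),\qquad \ell'_B(wyw^*)=\ell_B(y),\qquad E'(x)=R^*(x\ox t)R.
\end{equation}

\subsection*{Normalization}
From here until section~\ref{sec:centers}, the algebras $A$, $B$, $C$ have finite-dimensional centers. On each center, let $\Tr$ be the linear functional that sends every minimal projection to $1$.

\begin{definition}\label{def:balanced}
A dual is \emph{balanced} if $\Tr\circ\,\ell_A=\Tr\circ\,\ell_B$.
\end{definition}

\begin{theorem}\label{thm:balanced}
If $X$ has a dual, then it has a balanced dual. Any two balanced duals are related by a unitary $w$, and so define the same map $E$.
\end{theorem}

\begin{proof}
Fix a dual, and put $\phi:=\Tr\circ\,\ell_A$ and $\psi:=\Tr\circ\,\ell_B$. By \eqref{eq:change}, the dual obtained from $w$ is balanced if and only if $t=w^*w$ satisfies
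\begin{equation}\label{eq:RN}
\psi(y)=\phi(tyt)\qquad\text{for all }y\in M.
\end{equation}
By \eqref{eq:PPY}, we have $\kappa^{-1}\|y\|\le\phi(y)\le\phi(1)\|y\|$ for $y\in M_+$, and likewise for $\psi$. Hence $\phi$ and $\psi$ are faithful, and each is dominated by a multiple of the other. Lemma~\ref{lem:Sakai} gives a positive invertible solution $t$ of \eqref{eq:RN}, and $w=t^{1/2}$ gives a balanced dual.

If both duals are balanced, then $\psi=\phi$. Taking $y=1$ and $y=t^2$ in \eqref{eq:RN} yields $\phi(1)=\phi(t^2)=\phi(t^4)$. Therefore $\phi\big((t^2-1)^2\big)=0$, and $t=1$.
\end{proof}

\begin{remark}\label{rem:same}
Definition~\ref{def:balanced} agrees with the normalization in \cite{BDH}. By \eqref{eq:zigzag}, the formula $x=(1\ox S^*)(1\ox y\ox1)(R\ox1)$ defines a bijection $y\mapsto x$ from $M$ to $\End({}_AX_B)$, with $(x\ox1)R=(1\ox y)R$ and $S^*(1\ox x)=S^*(y\ox1)$. A dual is thus balanced exactly when
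\[
\Tr R^*(x\ox1)R=\Tr S^*(1\ox x)S\qquad\text{for all }x\in\End({}_AX_B).
\]
Cutting $x$ by minimal central projections of $A$ and $B$ gives \cite[(4.3)]{BDH}. The formulation with $\Tr$ appears in \cite{Penneys}. In the existence proof of \cite[Theorem 4.12]{BDH}, an equation of the form \eqref{eq:RN} is solved for matrices by an explicit formula.
\end{remark}

The following argument is the standard one; see \cite{LR} and \cite[Lemma 4.8]{BDH}.

\begin{lemma}\label{lem:product}
Let $(Y_1,R_1,S_1)$ and $(Y_2,R_2,S_2)$ be balanced duals of an $A$-$B$-bimodule $X_1$ and a $B$-$C$-bimodule $X_2$. Then $Y_2\boxtimes_BY_1$, with
\[
R:=(1\ox R_2\ox1)R_1,\qquad S:=(1\ox S_1\ox1)S_2,
\]
is a balanced dual of $X_1\boxtimes_BX_2$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:zigzag} follow from those for $X_1$ and $X_2$. For a bimodule endomorphism $y$ of $Y_2\boxtimes_BY_1$, define endomorphisms of $Y_1$ and $Y_2$ by
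\[
y_1:=(R_2^*\ox1)(1\ox y)(R_2\ox1),\qquad y_2:=(1\ox S_1^*)(y\ox1)(1\ox S_1).
\]
With superscripts referring to the two given duals, we have
\begin{equation}\label{eq:three}
\ell_A(y)=\ell^1_A(y_1),\qquad \ell^1_B(y_1)=\ell^2_B(y_2),\qquad \ell^2_C(y_2)=\ell_C(y).
\end{equation}
The outer identities hold by definition, and both sides of the middle one equal $(R_2\ox S_1)^*(1\ox y\ox1)(R_2\ox S_1)$. Hence
\[
\Tr\ell_A(y)=\Tr\ell_A^1(y_1)=\Tr\ell_B^1(y_1)=\Tr\ell_B^2(y_2)=\Tr\ell_C^2(y_2)=\Tr\ell_C(y).\qedhere
\]
\end{proof}

\section{The two functors}\label{sec:functors}

A homomorphism $f:A\to B$ is \emph{finite} if $X={}_AL^2B_B$ has a dual. In that case, let $E_f:B=\End(X_B)\to A$ be the map $E$ of any balanced dual. By Remark~\ref{rem:same}, this is the map called $E_{A,B}$ in \cite{BDH}. It is normal and completely positive, and
\[
E_f\big(f(a)\,b\,f(a')\big)=a\,E_f(b)\,a'.
\]
Every positive matrix over $B$ is a finite sum of matrices of the form $[x_i^*x_j]$. So \eqref{eq:PP} gives
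\begin{equation}\label{eq:matrix}
[b_{ij}]\le\kappa\,[f(E_f(b_{ij}))]\qquad\text{for all }[b_{ij}]\in M_n(B)_+.
\end{equation}
In particular, $E_f$ is faithful.

\begin{lemma}\label{lem:compose}
Identity maps are finite, with $E_{\mathrm{id}}=\mathrm{id}$. If $f:A\to B$ and $g:B\to C$ are finite, then so is $gf$, and $E_{gf}=E_f\circ E_g$.
\end{lemma}

\begin{proof}
The bimodule $L^2A$ is its own balanced dual, with $R=S=1$. For the composite, apply Lemma~\ref{lem:product} to ${}_AL^2B\boxtimes_BL^2C_C={}_AL^2C_C$. Under this identification, its map $R$ becomes $(R_g\ox1)R_f$. Therefore, for $c\in C$,
\[
E_{gf}(c)=R_f^*\big(R_g^*(c\ox1)R_g\ox1\big)R_f=E_f(E_g(c)).\qedhere
\]
\end{proof}

\subsection*{The $L^2$-space}
For conditional expectations, the next lemma is classical, and the commutation argument in its proof is due to Takesaki \cite{Tak72}. We include it because $E_f$ need not be unital and $f$ need not be injective.

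\begin{lemma}\label{lem:v}
For a finite homomorphism $f:A\to B$, there is a bounded $A$-$A$-bilinear map $v:L^2A\to L^2B$ such that
\[
v\sqrt\phi=\sqrt{\phi\circ E_f}\qquad\text{and}\qquad v^*bv=E_f(b)
\]
for all positive normal $\phi$ and all $b\in B$. The ranges of the maps $bv$ are total in $L^2B$.
\end{lemma}

\begin{proof}
Write $E=E_f$. Choose a faithful normal semifinite weight $\omega$ on $A$, and put $\tilde\omega:=\omega\circ E$; tildes will refer to this faithful normal weight on $B$. We have
\[
E(f(a)^*f(a))\le\|E(1)\|\,a^*a,\qquad E(b)^*E(b)\le\|E(1)\|\,E(b^*b),
\]
the latter by the Kadison--Schwarz inequality. Thus $f(\fn)\subset\tilde\fn$ and $E(\tilde\fn)\subset\fn$. The ultraweak closure of the left ideal $\tilde\fn$ contains $f(1)=1$, so $\tilde\omega$ is semifinite. The first inequality also shows that
\[
v\Lambda(a):=\tilde\Lambda(f(a))
\]
defines a bounded left $A$-linear map. Since $\tilde\omega(f(a)^*b)=\omega(a^*E(b))$, its adjoint is given by $v^*\tilde\Lambda(b)=\Lambda(E(b))$. Consequently $v^*bv=E(b)$.

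Both $f$ and $E$ preserve adjoints, so $vT\subset\tilde Tv$ and $v^*\tilde T\subset Tv^*$. The second inclusion gives $vT^*\subset\tilde T^*v$. Hence $v\Delta\subset\tilde\Delta v$, and so $v\Delta^{1/2}\subset\tilde\Delta^{1/2}v$. Comparing with $vT\subset\tilde Tv$ on the dense range of $\Delta^{1/2}$, we get $vJ=\tilde Jv$.

It follows that $v$ is right $A$-linear, and that it sends $aJ\Lambda(a)$ to $f(a)\tilde J\tilde\Lambda(f(a))$. By \eqref{eq:cone}, it maps $L^2_+A$ into $L^2_+B$. The vector functional of $v\sqrt\phi$ is $\phi\circ E$, so $v\sqrt\phi=\sqrt{\phi\circ E}$.

Finally, the projection onto $(BvL^2A)^\perp$ commutes with $B$, so it equals $\tilde Jq\tilde J$ for a projection $q\in B$. From $\tilde Jq\tilde Jv=0$ we get $qv=0$. Then $E(q)=v^*qv=0$, and $q=0$.
\end{proof}

We write $L^2(f):=v$. This map does not depend on $\omega$, because the vectors $\sqrt\phi$ span $L^2A$.

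\begin{theorem}\label{thm:L2}
The assignments $A\mapsto L^2A$ and $f\mapsto L^2(f)$ form a functor from von Neumann algebras with finite-dimensional center and finite homomorphisms to Hilbert spaces and bounded linear maps.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compose}, we have $L^2(\mathrm{id})=1$ and
\[
L^2(g)L^2(f)\sqrt\phi=\sqrt{\phi\circ E_f\circ E_g}=L^2(gf)\sqrt\phi.\qedhere
\]
\end{proof}

\subsection*{Connes fusion}

\begin{lemma}\label{lem:m}
Let $f:A\to B$ be finite, and let $H_B$ and ${}_BK$ be modules. There is a unique bounded map $m_f:H\boxtimes_AK\to H\boxtimes_BK$ such that
\begin{equation}\label{eq:m}
m_f\big(\theta L^2(f)\ox\eta\big)=\theta\ox\eta\qquad\text{for }\theta\in\hom(L^2B_B,H_B),\ \eta\in K.
\end{equation}
It is natural in the $B$-modules $H$ and $K$. Moreover, $m_{\mathrm{id}}=1$ and $m_{gf}=m_gm_f$.
\end{lemma}

\begin{proof}
Write $v=L^2(f)$. The ranges of the maps $\theta bv$, for $b\in B$, are total in $H$ by Lemma~\ref{lem:v}, and each $\theta b$ again lies in $\hom(L^2B_B,H_B)$. By Lemma~\ref{lem:total}, the vectors $\theta v\ox\eta$ are total in $H\boxtimes_AK$. This gives uniqueness.

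The matrix $[\theta_i^*\theta_j]\in M_n(B)$ is positive, and $(\theta_iv)^*(\theta_jv)=E_f(\theta_i^*\theta_j)$. Representing \eqref{eq:matrix} on $K^{\oplus n}$ therefore gives
\[
\Big\|\sum_i\theta_i\ox\eta_i\Big\|^2_{H\boxtimes_BK}\le\kappa\,\Big\|\sum_i\theta_iv\ox\eta_i\Big\|^2_{H\boxtimes_AK}.
\]
So $m_f$ is well defined and bounded.

The remaining claims can be checked on the vectors in \eqref{eq:m}. For $B$-linear maps $h$ and $k$, both $m_f(h\ox k)$ and $(h\ox k)m_f$ send $\theta v\ox\eta$ to $h\theta\ox k\eta$. For modules over the target of $g$, both $m_gm_f$ and $m_{gf}$ send $\theta L^2(g)L^2(f)\ox\eta$ to $\theta\ox\eta$, by Theorem~\ref{thm:L2}. The identity $m_{\mathrm{id}}=1$ is clear.
\end{proof}

\begin{theorem}\label{thm:fusion}
For a morphism $(h,f,k):(H,A,K)\to(H',B,K')$, let $h\boxtimes_fk$ be the composite
\[
H\boxtimes_AK\xrightarrow{\ h\ox k\ }H'\boxtimes_AK'\xrightarrow{\ m_f\ }H'\boxtimes_BK'.
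\]
These maps make $(H,A,K)\mapsto H\boxtimes_AK$ a functor to Hilbert spaces and bounded linear maps.
\end{theorem}

\begin{proof}
Identities are preserved because $m_{\mathrm{id}}=1$. Given a second morphism $(h',g,k')$, Lemma~\ref{lem:m} gives
\[
m_g(h'\ox k')\,m_f(h\ox k)=m_gm_f(h'\ox k')(h\ox k)=m_{gf}(h'h\ox k'k).\qedhere
\]
\end{proof}

\begin{remark}
This is the functor of \cite[Theorem 6.23]{BDH}. There, for $\theta\in\hom(L^2A_A,H_A)$ and $\sigma\in\hom({}_AL^2A,{}_AK)$, the vector $\theta\ox\sigma(\xi)$ is sent to $\theta'\ox\sigma'(L^2(f)\xi)$. The $B$-linear maps $\theta'$ and $\sigma'$ are built from $S^*$, and the duality equations give $\theta'L^2(f)=h\theta$ and $\sigma'L^2(f)=k\sigma$. By \eqref{eq:m}, our map has the same value on that vector.
\end{remark}

\section{Arbitrary centers}\label{sec:centers}

The hypothesis on the centers entered only through the functional $\Tr$. We now replace it by the sum over all points of the spectrum.

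Let $Z$ be a commutative von Neumann algebra. Every character $\chi$ of $Z$, normal or not, extends to a normal character of the bidual $Z^{**}$, supported by a minimal projection $p_\chi$. Put
\[
\Tr(z):=\sum_\chi\chi(z)\in[0,\infty],\qquad z\in Z^{**}_+.
\]

\begin{definition}
A dual of a bimodule between arbitrary von Neumann algebras is \emph{balanced} if $\Tr\circ\,\ell_A^{**}=\Tr\circ\,\ell_B^{**}$ on $M^{**}_+$.
\end{definition}

For finite-dimensional centers, this is Definition~\ref{def:balanced}. Lemma~\ref{lem:product} keeps its proof, because the maps $y\mapsto y_1$ and $y\mapsto y_2$ are positive and the identities \eqref{eq:three} pass to biduals. To extend Theorem~\ref{thm:balanced}, we cut $M$ into finitely many pieces on which the two centers coincide. Finiteness properties of this kind are familiar in index theory \cite{BaDeHa}.

\begin{lemma}\label{lem:sheets}
Let $(Y,R,S)$ be a dual, and let $D$ be the center of $M$. There are finitely many projections $e_i\in D$, with sum $1$, such that $Z(A)e_i=De_i=Z(B)e_i$.
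\end{lemma}

\begin{proof}
It suffices to find a finite partition for each of $A$ and $B$ separately, and then take the common refinement. We treat $A$. For a projection $e\in D$, let $s(e)$ be the smallest projection in $Z(A)$ with $s(e)e=e$. Then
\begin{equation}\label{eq:gap}
\kappa^{-1}s(e)\le\ell_A(e)\le\kappa\,s(e).
\end{equation}
The upper bound follows from $\ell_A(e)=s(e)\ell_A(e)$. For the lower bound, let $z$ be the spectral projection of $\ell_A(e)$ for $[0,\epsilon]$, with $\epsilon<\kappa^{-1}$. By \eqref{eq:PPY}, we have $\|ze\|\le\kappa\epsilon<1$. So $ze=0$, and hence $zs(e)=0$.

Given a projection $p\in D$, consider the projections $e\le p$ in $D$ with $s(e)=s(p)$. By \eqref{eq:gap} and normality, the infimum of a chain of these is another one. Zorn's lemma provides a minimal such $e$. For any projection $q\le e$ in $D$, the projection $q+(1-s(q))e$ also belongs to this set, so it equals $e$. Thus $q=s(q)e$, which proves that $De=Z(A)e$.

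Start with $p_1=1$, choose $e_n\le p_n$ as above, and put $p_{n+1}=p_n-e_n$. The projections $s(e_n)=s(p_n)$ decrease, so
\[
\kappa\ge\ell_A(1)\ge\ell_A(e_1)+\dots+\ell_A(e_n)\ge n\kappa^{-1}s(p_n).
\]
Hence $p_n=0$ once $n>\kappa^2$.
\end{proof}

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:balanced} holds for arbitrary von Neumann algebras.
\end{theorem}

\begin{proof}
\emph{Existence.} Fix a dual, and let $e$ be one of the projections $e_i$ of Lemma~\ref{lem:sheets}. The maps
\[
\alpha(y):=\ell_A(y)e,\qquad\beta(y):=\ell_B(y)e
\]
from $Me$ to $De$ are positive, normal, and $De$-linear. For positive $y\in Me$, inequality \eqref{eq:PPY} gives $y\le\kappa\alpha(y)$, whence $\beta(y)\le\kappa\alpha(y)\beta(e)\le\kappa^2\alpha(y)$. Symmetrically, $\alpha\le\kappa^2\beta$.

Choose normal states $\mu_j$ on $De$ whose supports $q_j$ are orthogonal with sum $e$. Lemma~\ref{lem:Sakai}, applied to $\mu_j\circ\alpha$ and $\mu_j\circ\beta$ on $Mq_j$, gives $t_j$ with $\kappa^{-1}q_j\le t_j\le\kappa q_j$ and $\mu_j(\beta(y))=\mu_j(\alpha(t_jyt_j))$. Replacing $y$ by $dy$ for all $d\in Dq_j$, we obtain $\beta(y)=\alpha(t_jyt_j)$ on $Mq_j$.

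Let $t\in M$ be the sum of the $t_j$, over all $j$ and all $e_i$. It is positive and invertible. By \eqref{eq:change}, the dual obtained from $w=t^{1/2}$ satisfies
\begin{equation}\label{eq:local}
\ell'_A(ye_i)e_i=\ell'_B(ye_i)e_i\qquad\text{for all }y\in M\text{ and all }i.
\end{equation}
Multiplication by $e_i$ is an isomorphism from $s(e_i)Z(A)$ onto $De_i$, and $\ell'_A(Me_i)$ lies in $s(e_i)Z(A)$. So the non-zero functionals $y\mapsto\chi(\ell'_A(ye_i))$, for $\chi$ a character of $Z(A)$, are those obtained by applying the characters of $De_i$ to the left side of \eqref{eq:local}. The same holds for $B$ and the right side. The two families of functionals therefore coincide, with multiplicities. Extending them to $M^{**}$, and summing over the characters and the finitely many $i$, shows that the new dual is balanced.

\emph{Uniqueness.} Suppose that two balanced duals are related by $w$, and put $t=w^*w$. Passing to biduals in \eqref{eq:change}, we get
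\[
\Tr\ell_A^{**}(tyt)=\Tr\ell_B^{**}(y)=\Tr\ell_A^{**}(y)\qquad\text{for }y\in M_+^{**}.
\]
The algebra $Z(A)^{**}$ maps to the center of $M^{**}$, and $\ell_A^{**}$ is linear over it. Apply the identity to $p_\chi y$, where $y\in M_+$ and $\chi$ is a character of $Z(A)$. This gives $\chi(\ell_A(tyt))=\chi(\ell_A(y))$ for every $\chi$, so $\ell_A(tyt)=\ell_A(y)$. As before, $\ell_A\big((t^2-1)^2\big)=0$, and $t=1$ by \eqref{eq:PPY}.
\end{proof}

\begin{corollary}
The functors of Theorems~\ref{thm:L2} and~\ref{thm:fusion} extend to arbitrary von Neumann algebras and finite homomorphisms.
\end{corollary}

\begin{proof}
Section~\ref{sec:functors} uses the hypothesis on the centers only through Theorem~\ref{thm:balanced} and Lemma~\ref{lem:product}, and both now hold in general.
\end{proof}

\end{document}
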